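\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbf D}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Preservation of stability on an elliptic surface]
{Tilting and the preservation of stability on an elliptic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

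\begin{abstract}
Yoshioka proved that relative Fourier--Mukai transforms on an elliptic surface
preserve $(f,G,H)$-semistability when $G$ is general.
We give a short proof by means of one tilt, and show that the transform is
semistable for some triple even when $G$ is not general.
\end{abstract}

\maketitle

\section{Introduction}

Friedman \cite{F} described moduli spaces of rank two bundles on elliptic surfaces.
Bridgeland \cite{Br} treated higher rank by constructing the relative Fourier--Mukai transforms.
These transforms need not preserve Gieseker stability.
Yoshioka found a wider notion which they do preserve, first for coprime rank and
fiber degree \cite{Y1}, and then in general \cite{Y}.
It is called $(f,G,H)$-semistability.
This note gives a simpler proof of the main theorem of \cite{Y}.

Throughout, $\pi:X\to C$ is a relatively minimal complex projective elliptic surface
with fiber class $f$. Multiple fibers are allowed.
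In a \emph{triple} $(f,G,H)$, the class $G\in K(X)_\Q$ has positive rank, and $H$ is a $\pi$-ample
$\Q$-divisor normalized by $(H\cdot f)=1$ and $(H^2)=0$.
We fix a relative Fourier--Mukai transform
$\Phi=\Phi_{X\to X'}^{\mathcal P^\vee[1]}:\D(X)\to\D(X')$
and write $f'$ for the fiber class of $\pi':X'\to C$.

\begin{thm}[{cf.\ \cite[Thm.~1.1]{Y}}]\label{thm:A}
Suppose that $\pi$ has no reducible fiber.
If $E$ is $(f,G,H)$-semistable and $\rk\Phi(E)\ne0$, then $\Phi(E)$ or $\Phi(E)[1]$ is
$(f',G',H')$-semistable for some triple $(f',G',H')$.
\end{thm}

In \cite{Y} this is stated for general $G$.
For such $G$ we also recover the precise form of the theorem.

\begin{thm}[{cf.\ \cite[Thm.~6.12]{Y}}]\label{thm:B}
Let $v$ be a class of positive rank and let $G$ be general with respect to $v$.
Suppose that $\Phi(v)$ and $\Phi(G)$ have non-zero rank.
If $\pi$ has a reducible fiber, suppose also that $G$ is adapted to $\Phi$
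(Definition~\ref{defn:adapted}).
Choose $\Psi\in\{\Phi,\Phi[1]\}$ and $G'=\pm\Phi(G)$ so that $\Psi(v)$ and $G'$ have positive rank.
Then, for every choice of $H'$, an object $E$ of class $v$ is $(f,G,H)$-semistable
if and only if $\Psi(E)$ is $(f',G',H')$-semistable.
\end{thm}

The fibers are assumed irreducible in \cite[\S3.1]{Y}, where the stability is defined,
but reducible fibers appear later in that paper.
For them some extra hypothesis is necessary:
without one, both theorems fail for an open set of $G$ (Section~\ref{sect:example}).

The proof in \cite{Y} treats six orderings of three slopes by means of three propositions.
It modifies a destabilizing sequence until its transform is again a sequence of sheaves,
and a boundedness lemma shows that the modifications stop.
It also uses an explicit formula for the cohomological transform, and the stability of the
universal family on both surfaces.

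We need none of these.
Apart from a rule for breaking ties, $(f,G,H)$-semistability is King's semistability \cite{K}
for a weight which $\Psi$ preserves.
The two hearts in which it is tested differ by one tilt, even when one of them consists of duals of sheaves.
The objects moved by the tilt are built from subsheaves, or from quotients, of the sheaves
parameterized by $X'$. So the weight has a constant sign on them, and such a tilt does not change the semistable objects.

This last principle is not new. It is due to Lo \cite[\S3]{Lo}, who extended a result of
Chindris \cite{Ch} and applied it to Bridgeland and polynomial stability on Weierstrass surfaces.
We include its short proof.
What we add is the choice of hearts and weight, and the verification in Proposition~\ref{prop:key}.

Section~\ref{sect:pre} recalls the standard properties of $\Phi$ and proves the tilting lemma.
Section~\ref{sect:stab} expresses the stability by a weight.
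Section~\ref{sect:wall} works out the meaning of ``general'' and is not used for Theorem~\ref{thm:A}.
The theorems are proved in Section~\ref{sect:FM}, and Section~\ref{sect:example} contains the example.
From \cite{Y} we take definitions, but no results.

\section{Preliminaries}\label{sect:pre}

\subsection{Notation}
Classes in $K(X)_\Q$ are taken modulo numerical equivalence, so a class is the same datum as a Mukai vector.
The derived dual is written $F^\vee$, and the restriction to the generic fiber $F_\eta$. We put
\[
d(u)=(c_1(u)\cdot f),\qquad \mu_f(u)=d(u)/\rk u,\qquad
\delta(u,w)=\rk u\,d(w)-d(u)\rk w .
\]
A class $u$ is \emph{vertical} if $\rk u=d(u)=0$.
Since $K_X$ is numerically a rational multiple of $f$, a vertical class satisfies
\begin{equation}\label{eq:vertical}
u(K_X)=u,\qquad \chi(w,u)=\chi(u,w)=\rk w\,\chi(u)-(c_1(w)\cdot c_1(u))
\quad\text{for all }w.
\end{equation}
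A \emph{fiber sheaf} is a sheaf $A$ with $A_\eta=0$.
For pure one-dimensional fiber sheaves, $G$-twisted (semi)stability is defined by the slope
$\chi(G,A)/(c_1(A)\cdot H)$.
We count the zero sheaf as a semistable bundle of every slope.

\subsection{Relative Fourier--Mukai transforms}
The setting is that of \cite{Br} and \cite[\S6.1]{Y}.
The relatively minimal elliptic surface $X'$ is a fine moduli space of twisted stable fiber sheaves
$P_y$ $(y\in X')$, with universal family $\mathcal P$, and $\Phi$ is the equivalence with kernel $\mathcal P^\vee[1]$.
It has the following two standard properties.

\begin{enumerate}
\item[(R1)]
Each $P_y$ is a pure one-dimensional fiber sheaf with $c_1(P_y)=r_0f$, $r_0>0$, and $\Phi(P_y)=\C_y[-1]$.
\item[(R2)]
$\Phi$ preserves $\delta$.
Suppose that $\Psi\in\{\Phi,\Phi[1]\}$ and that $v$ and $\Psi(v)$ have positive rank.
Then, for $F\in\D(X)$, the complex $F_\eta$ is a semistable bundle of slope $\mu_f(v)$ if and only if
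$\Psi(F)_\eta$ is a semistable bundle of slope $\mu_f(\Psi(v))$.
\end{enumerate}
Property (R2) is the classical theory for elliptic curves.
On a general fiber, $\Phi$ induces an equivalence which acts on rank and degree through $\SL_2(\Z)$.
It sends each stable sheaf to a stable sheaf in degree $0$ or $1$, and the same holds for its inverse up to a shift
\cite[Thm.~3.2, Prop.~3.3, Rem.~3.4, \S4.3]{Br}.

Put $\mu_0=\chi(P_y)/r_0$. By (R1) and \eqref{eq:vertical},
\begin{equation}\label{eq:rank}
\rk\Phi(u)=\chi(\Phi(u),\C_y)=-\chi(u,P_y)=r_0\,(d(u)-\mu_0\rk u).
\end{equation}

Let $A$ be a sheaf on $X$, and represent the stalk of $\Phi(A)$ at $y$ by a minimal complex $V^\bullet$ of free modules.
The rank of $V^i$ is the dimension of $\Hom(\C_y,\Phi(A)[i+2])=\Ext^{i+1}(P_y,A)$,
and also that of $\Hom(\Phi(A),\C_y[-i])=\Ext^{1-i}(A,P_y)$. Hence
\begin{equation}\label{eq:three}
\begin{gathered}
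\Phi(A)_y=[\,V^{-1}\to V^0\to V^1\,],\\
\rk V^{-1}=\dim\Hom(P_y,A),\qquad \rk V^{1}=\dim\Hom(A,P_y).
\end{gathered}
\end{equation}
This is the usual test for a transform to be a sheaf; compare \cite[Lem.~6.5]{Br} and \cite[\S6.2]{Y}.

\subsection{Weights and tilts}
Let $\cA$ be the heart of a bounded t-structure on a triangulated category $\cD$, and let
$\theta:K(\cD)\to\Q$ be additive.
An object $E\in\cA$ is \emph{$\theta$-semistable} if $\theta(E)=0$ and $\theta\le0$ on its subobjects.
Equivalently, $\theta(E)=0$ and $\theta\ge0$ on its quotients.

\begin{lem}[{cf.\ \cite[\S3]{Lo}}]\label{lem:tilt}
Let $\cB$ be a second such heart and let $\epsilon=\pm1$.
Suppose that the $\cB$-cohomology of every object of $\cA$ lies in degrees $0$ and $\epsilon$.
Put $\cW=\cA\cap\cB[-\epsilon]$.
\begin{enumerate}
\item[(1)] In $\cA$, the class $\cW$ is closed under subobjects if $\epsilon=1$, and under quotients if $\epsilon=-1$.
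\item[(2)] If $\epsilon\,\theta(W)<0$ for all non-zero $W\in\cW$, then $\cA$ and $\cB$ have the same $\theta$-semistable objects.
\end{enumerate}
\end{lem}

\begin{proof}
Passing to $(\cD^{\mathrm{op}},-\theta)$ changes the sign of $\epsilon$, so let $\epsilon=1$.
Then $H^0_\cB$ is left exact on $\cA$ and vanishes exactly on $\cW$. This gives (1).

We have $\cD_\cA^{\le0}\subset\cD_\cB^{\le1}$ and $\cD_\cA^{\ge0}\subset\cD_\cB^{\ge0}$.
Taking orthogonals, we see that objects of $\cB$ have $\cA$-cohomology in degrees $-1$ and $0$.
By the long exact cohomology sequences, the truncation triangles of $A\in\cA$ and $B\in\cB$ are then exact sequences
\[
0\to H^0_\cB(A)\to A\to H^1_\cB(A)[-1]\to0,\qquad
0\to H^{-1}_\cA(B)[1]\to B\to H^0_\cA(B)\to0
\]
in $\cA$ and in $\cB$ respectively; that is, $\cB$ is a tilt of $\cA$ in the sense of \cite{HRS}.
In particular $H^1_\cB(A)[-1]$ and $H^{-1}_\cA(B)$ lie in $\cW$.

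Let $E$ be $\theta$-semistable in $\cA$. It has no non-zero quotient in $\cW$, so $E\in\cB$.
If $B$ is a quotient of $E$ in $\cB$, then $H^0_\cA(B)$ is a quotient of $E$ in $\cA$. Therefore
\[
\theta(B)=\theta(H^0_\cA(B))-\theta(H^{-1}_\cA(B))\ge0,
\]
and $E$ is $\theta$-semistable in $\cB$.
The converse is the same implication for $(\cB,\cA,-1)$, where $\cW[1]$ takes the place of $\cW$.
\end{proof}

\section{Stability on an elliptic fibration}\label{sect:stab}

Fix a class $v$ of positive rank.
Let $\cA_v^+$ be the category of sheaves $F$ such that $F_\eta$ is a semistable bundle of slope $\mu_f(v)$.
Its objects of rank zero are the fiber sheaves.
It is closed under kernels, cokernels and extensions.
So it is a heart in the triangulated category $\cD_v\subset\D(X)$ of complexes with cohomology sheaves in $\cA_v^+$.
Duality exchanges $\cD_v$ and $\cD_{v^\vee}$, and hence gives a second heart
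\[
\cA_v^-=\{F\mid F^\vee\in\cA^+_{v^\vee}\}\subset\cD_v .
\]
For $F\in\cD_v$ we have $d(F)=\mu_f(v)\rk F$, so the class
\[
\overline F=[F]-\frac{\rk F}{\rk v}\,v
\]
is vertical.
Semistability is defined only when $\mu_f(G)\ne\mu_f(v)$, which we always assume.
Let $\sigma=\pm$ be the sign of $\delta(G,v)$, that is, of $\mu_f(v)-\mu_f(G)$.

\begin{defn}[{\cite[Def.~3.5, 3.7]{Y}}]\label{defn:ss}
Let $E\in\D(X)$ have class $v$.
For $\sigma=+$, we call $E$ \emph{$(f,G,H)$-semistable} if $E\in\cA_v^+$ and
\[
\bigl(\chi(G,\overline F),\ (c_1(\overline F)\cdot H)\bigr)\le(0,0)
\]
lexicographically for every subsheaf $F$ with $d(F)=\mu_f(v)\rk F$.
For $\sigma=-$, we require instead that $E^\vee(K_X)$ be $(f,G^\vee,H)$-semistable.
\end{defn}

The subsheaves tested are exactly the subobjects of $E$ in $\cA_v^+$.
Since $\chi(G,\C_x)>0$, a semistable sheaf has no zero-dimensional subsheaf.
Thus every semistable object is a two-term complex of vector bundles, as \cite{Y} requires for $\sigma=-$.

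\begin{defn}
Put $\theta(F)=\sigma\chi(G,\overline F)$, and let $\cS(G,v)$ be the category of $\theta$-semistable objects of $\cA_v^\sigma$.
A \emph{tie} of $E\in\cS(G,v)$ is a subobject $F$ with $\theta(F)=0$.
\end{defn}

Giving a tie is the same as giving an exact triangle $F\to E\to Q$ with all terms in $\cS(G,v)$.
So the ties depend only on the subcategory $\cS(G,v)\subset\D(X)$, and not on the heart.

\begin{lem}\label{lem:weight}
\begin{enumerate}
\item[(1)] $\cS(G,v)^\vee=\cS(G^\vee,v^\vee)$.
\item[(2)] An object $E$ of class $v$ is $(f,G,H)$-semistable if and only if $E\in\cS(G,v)$ and
$(c_1(\overline F)\cdot H)\le0$ for every tie $F$ of $E$.
\end{enumerate}
\end{lem}

\begin{proof}
Duality changes $\sigma$ and exchanges subobjects with quotients.
Moreover $\chi(G^\vee,u^\vee)=\chi(G,u)$ for vertical $u$, by \eqref{eq:vertical}. This gives (1).

For $\sigma=+$, (2) restates the definition.
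For $\sigma=-$, the twist by $K_X$ has no effect, by \eqref{eq:vertical}.
The subobjects $F\subset E$ correspond to the subobjects $F^\dagger=(E/F)^\vee\subset E^\vee$, and
\begin{equation}\label{eq:dagger}
\overline{F^\dagger}=-\overline F^{\,\vee},\qquad c_1(\overline{F^\dagger})=c_1(\overline F).
\end{equation}
So (2) follows from (1).
\end{proof}

\section{Walls for $(f,G,H)$-semistability}\label{sect:wall}

Put $\Delta(u)=(c_1(u)^2)-2\rk u\,\ch_2(u)=(\rk u)^2\chi(\cO_X)-\chi(u,u)$.

\begin{defn}[{\cite[Def.~4.10]{Y}}]
Let $\sigma=+$. A \emph{wall} is the locus $\chi(G,\overline w)=0$, where $w$ is an integral class with
$\overline w\ne0$ of one of the following kinds.
\begin{enumerate}
\item[(W1)] $0<\rk w<\rk v$, $\mu_f(w)=\mu_f(v)$, $\Delta(w)\ge0$ and $\Delta(v-w)\ge0$.
\item[(W2)] $w$ is vertical, $c_1(w)$ is effective of square $0$ or $-2$, and $\Delta(v-w-w')\ge0$.
Here $w'$ is some vertical integral class, with $c_1(w')$ effective or zero, such that
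$\chi(G_0,w)=\chi(G_0,w')=0$ for some parameter $G_0$.
\end{enumerate}
We call $G$ \emph{general with respect to $v$} if it lies on no wall.
For $\sigma=-$, the condition is imposed on $(G^\vee,v^\vee)$.
\end{defn}

The next two lemmas correspond to \cite[Lem.~3.9, 4.15]{Y}.
For the first we use a dimension count in the manner of Mukai \cite[\S2]{Mu}.

\begin{lem}\label{lem:bog}
Let $\sigma=+$. If $F\in\cS(G,v)$ has no non-zero tie of rank $0$, then $\Delta(F)\ge0$.
\end{lem}

\begin{proof}
Let $T$ be the torsion subsheaf of $F$, and put $F_0=F/T$.
If $\Delta(F_0)<0$, then Bogomolov's theorem \cite[Thm.~7.3.3]{HL} gives a subsheaf $F_1\subset F_0$ such that
$\xi=c_1(F_1)/\rk F_1-c_1(F_0)/\rk F_0$ has positive square and positive degree on ample classes.
The Hodge index theorem gives $(\xi\cdot f)>0$, contradicting the semistability of $F_\eta$. So $\Delta(F_0)\ge0$.

The weight $\theta$ is negative on the non-zero subsheaves of $T$ and of $T(K_X)$.
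Hence $\Hom(F,T)=\Hom(F,T(K_X))=0$, and $\Hom(T,T)$ embeds in $\Ext^1(F_0,T)$.
By Serre duality $\Ext^2(T,F)=\Ext^2(F_0,T)=0$. Therefore
\[
\chi(T,F)\le\dim\Hom(T,T)\le-\chi(F_0,T),
\]
and $\Delta(F)-\Delta(F_0)=-\chi(F_0,T)-\chi(T,F)\ge0$.
\end{proof}

\begin{lem}\label{lem:general}
If $G$ is general and $E\in\cS(G,v)$ has class $v$, then $\overline F=0$ for every tie $F$ of $E$.
\end{lem}

\begin{proof}
By \eqref{eq:dagger} we may take $\sigma=+$. We first show:
\begin{equation}\label{eq:star}
\text{if $T\in\cS(G,v)$ is a fiber sheaf with $\Delta(v-[T])\ge0$, then $T=0$.}
\end{equation}
Otherwise choose a $G$-twisted stable subsheaf $A\subset T$ with $\chi(G,A)=0$.
Stability and Serre duality give $(c_1(A)^2)=-\chi(A,A)\ge-2$.
This square is even and non-positive, as $c_1(A)$ is supported on fibers.
So $w=[A]$ and $w'=[T/A]$ define a wall (W2) through $G$, a contradiction.

Let $T$ be a maximal tie of rank $0$ in $E$.
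Lemma~\ref{lem:bog} applies to $E/T$, so $T=0$ by \eqref{eq:star}, and $\Delta(v)\ge0$.

Now let $F\ne0$ be a tie, and put $\lambda=\rk F/\rk v\in(0,1]$.
Let $T=F_1/F$ be a maximal tie of rank $0$ in $E/F$.
Lemma~\ref{lem:bog} applies to $F$, $F_1$ and $E/F_1$.
If $\lambda<1$, then $[F_1]=\lambda v$ because $G$ lies on no wall (W1).
If $\lambda=1$, the same holds because $F_1=E$.
The function $x\mapsto\Delta(v-x[T])$ is concave, since $(c_1(T)^2)\le0$.
It is non-negative at $0$ and at $1/\lambda$, where it equals $\Delta(F)/\lambda^2$.
So it is non-negative at $1$. By \eqref{eq:star} we get $T=0$, and hence $[F]=\lambda v$.
\end{proof}

\section{Stability under relative Fourier--Mukai transforms}\label{sect:FM}

\subsection{Comparison of the two hearts}
Suppose that $\rk\Phi(G)\ne0$, and let $\epsilon=\pm1$ be its sign.
By \eqref{eq:rank}, $\epsilon$ is the sign of $\mu_f(G)-\mu_0$, and $\epsilon\,\chi(G,P_y)<0$.

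\begin{defn}\label{defn:adapted}
We call $G$ \emph{adapted} to $\Phi$ if $\epsilon\,\chi(G,A)<0$ whenever $A$ is a non-zero subsheaf
(for $\epsilon=1$) or a non-zero quotient (for $\epsilon=-1$) of some $P_y$.
\end{defn}

\begin{lem}\label{lem:adapted}
If all $P_y$ are $G$-twisted semistable, then $G$ is adapted.
This is always so when $\pi$ has no reducible fiber.
\end{lem}

\begin{proof}
The first claim follows from $\epsilon\,\chi(G,P_y)<0$ and $\chi(G,\C_x)>0$.
If there is no reducible fiber, a one-dimensional fiber sheaf $A$ has $c_1(A)=qf$ with $q>0$.
Its slope is $\rk G\,(\chi(A)/q-\mu_f(G))$, so twisted semistability depends on neither $G$ nor $H$.
\end{proof}

Suppose also that $\rk\Phi(v)\ne0$.
Choose $\Psi\in\{\Phi,\Phi[1]\}$ so that $v'=\Psi(v)$ has positive rank, and put $G'=\epsilon\,\Phi(G)$.
Let $\sigma'$ and $\theta'$ be the sign and the weight attached to $(G',v')$.
In the next statement $G$ need not be general.

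\begin{prop}\label{prop:key}
If $G$ is adapted, then $\Psi(\cS(G,v))=\cS(G',v')$.
For $E\in\cS(G,v)$, the ties of $\Psi(E)$ are the objects $\Psi(F)$ with $F$ a tie of $E$, and
$\overline{\Psi(F)}=\Psi(\overline F)$.
\end{prop}

\begin{proof}
We use only (R1) and (R2).

\emph{Step 1: the weights agree.}
By (R2), $\Psi(\cD_v)=\cD_{v'}$.
For $F\in\cD_v$, \eqref{eq:rank} gives
\begin{equation}\label{eq:ratio}
\rk\Psi(F)/\rk v'=\rk F/\rk v,
\end{equation}
so $\overline{\Psi(F)}=\Psi(\overline F)$.
Since $\Psi(G)=\pm G'$ and $\delta(\sigma\Psi(G),v')=\sigma\delta(G,v)>0$, we have $\sigma\Psi(G)=\sigma'G'$.
Hence $\theta'\circ\Psi=\theta$.
As ties do not depend on the heart, it remains to show that the hearts
\[
\cA=\cA_v^\sigma,\qquad \cB=\Psi^{-1}(\cA_{v'}^{\sigma'})
\]
of $\cD_v$ have the same $\theta$-semistable objects.

We may assume that $\sigma=+$.
Indeed, the equivalence $F\mapsto\Phi(F^\vee)^\vee[-1]$ satisfies (R1) and (R2), with $P_y^\vee[1]$ in place of $P_y$.
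The class $G^\vee$ is adapted to it: it suffices to test saturated subsheaves and pure quotients,
these are exchanged by $A\mapsto A^\vee[1]$, and $\chi(G^\vee,A^\vee[1])=-\chi(G,A)$.
For this equivalence and the pair $(G^\vee,v^\vee)$, the functor $\Psi$ becomes $F\mapsto\Psi(F^\vee)^\vee$
and $G'$ becomes $G'^\vee$.
By Lemma~\ref{lem:weight}\,(1) the assertion is unchanged, while $\sigma$ is reversed.

\emph{Step 2: the hearts differ by a tilt.}
Let $A\in\cA$. Put $M=\Psi(A)$ if $\sigma'=+$, and $M=\Psi(A)^\vee$ if $\sigma'=-$.
Then $H^i_\cB(A)$ vanishes if and only if the cohomology sheaf $H^{\sigma'i}(M)$ does.
Now $\sigma'$ is the sign of $\rk\Psi(G)$.
So \eqref{eq:rank} and \eqref{eq:three} give the following possibilities, according to the position of $\mu_0$.
\[
\begin{array}{c|c|c|c|c|c}
 &\epsilon&\sigma'&M&\text{stalk of $M$ at $y$}&\text{degrees}\\ \hline
\mu_0<\mu_f(G)<\mu_f(v)& 1&+&\Phi(A)&V^{-1}\to V^0\to V^1&-1,0,1\\
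\mu_f(G)<\mu_0<\mu_f(v)&-1&-&\Phi(A)^\vee&(V^1)^*\to (V^0)^*\to (V^{-1})^*&-1,0,1\\
\mu_f(G)<\mu_f(v)<\mu_0&-1&+&\Phi(A)[1]&V^{-1}\to V^0\to V^1&-2,-1,0
\end{array}
\]
By (R2), the cohomology of $M$ in negative degrees is torsion, so it vanishes whenever it is a submodule of a free module.
Thus the first arrow in each row is injective, and $A$ has $\cB$-cohomology only in degrees $0$ and $\epsilon$.
For the same reason $M$ is a sheaf if $V^\epsilon=0$ for all $y$. By \eqref{eq:three} this means:
\begin{equation}\label{eq:map}
\text{if $A\notin\cB$, there is a non-zero map }
\begin{cases}A\to P_y&(\epsilon=1)\\ P_y\to A&(\epsilon=-1)\end{cases}
\text{ for some $y$.}
\end{equation}

\emph{Step 3: the sign.}
Let $0\ne W\in\cW=\cA\cap\cB[-\epsilon]$.
The rank is non-negative on $\cA$ and, by \eqref{eq:ratio}, on $\cB$.
So $W$ is a fiber sheaf, and $\theta(W)=\chi(G,W)$.
Let $I$ be the image of a map as in \eqref{eq:map} for $A=W$.
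Then $\epsilon\,\chi(G,I)<0$, because $G$ is adapted.
Put $W_1=\ker(W\to I)$ if $\epsilon=1$, and $W_1=W/I$ if $\epsilon=-1$.
By Lemma~\ref{lem:tilt}\,(1) we have $W_1\in\cW$, so we may repeat this step as long as the sheaf is non-zero.
For $\epsilon=1$ the process stops because the effective divisor $c_1(W)$ decreases.
For $\epsilon=-1$ it stops because $W$ is noetherian.
Adding up, we get $\epsilon\,\theta(W)<0$, and Lemma~\ref{lem:tilt}\,(2) applies.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The class $G$ is adapted, by Lemma~\ref{lem:adapted} or by hypothesis.
By Proposition~\ref{prop:key}, $E\in\cS(G,v)$ if and only if $\Psi(E)\in\cS(G',v')$.
When this holds, Lemma~\ref{lem:general} gives $\overline F=0$ for all ties $F$ of $E$, and hence the same for all ties of $\Psi(E)$.
So on both surfaces the condition on ties in Lemma~\ref{lem:weight}\,(2) holds, whatever $H$ and $H'$ are.
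\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $v=[E]$, and choose a class $h$ with $\rk h=0$ and $c_1(h)=H$. Put
\[
\tau(F)=(c_1(\overline F)\cdot H)=-\chi(h,\overline F).
\]
For rational $t>0$, the class $G_t=G-\sigma th$ has the same sign $\sigma$ as $G$, and its weight is $\theta+t\tau$.

The values of $\theta$ on $\cD_v$ are discrete, and $\tau$ is bounded above on the subobjects of $E$.
For $\sigma=+$ the bound holds because we may replace $H$ by an ample $H+nf$, and the degrees of the subsheaves
of a fixed sheaf are bounded above. For $\sigma=-$ it then follows from \eqref{eq:dagger}.
So for small $t$, Lemma~\ref{lem:weight}\,(2) shows that $E\in\cS(G_t,v)$, and that its ties for $G_t$ satisfy
$\chi(G,\overline F)=\chi(h,\overline F)=0$.

Since $\rk\Phi(h)=r_0\ne0$, we may choose such a $t$ with $\rk\Phi(G_t)\ne0$.
By Lemma~\ref{lem:adapted} and Proposition~\ref{prop:key}, we have $\Psi(E)\in\cS(G_t',v')$.
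Each tie $F'$ of $\Psi(E)$ satisfies $\chi(w,\overline{F'})=0$ for all $w$ in the span of $\Phi(G)$ and $\Phi(h)$.
As $\delta(\Phi(G),\Phi(h))=\rk G\ne0$, this span contains a class $h'$ with $\rk h'=0$ and $d(h')=1$.
Let $H'\in c_1(h')+\Q f'$ be the divisor of square zero.
Then $(c_1(\overline{F'})\cdot H')=-\chi(h',\overline{F'})=0$ for every tie $F'$.

Finally, the classes of fiber sheaves on $X$ span a space of dimension two.
The same is true on $X'$, since $\Phi$ identifies the complexes supported on fibers.
So every curve in a fiber of $\pi'$ is numerically a positive multiple of $f'$, and $H'$ is $\pi'$-ample.
By Lemma~\ref{lem:weight}\,(2), $\Psi(E)$ is $(f',G_t',H')$-semistable.
\end{proof}

\section{An example}\label{sect:example}

We show that generality alone is not enough when there is a reducible fiber.
Let $\pi$ have a section and exactly one reducible fiber $C_1+C_2$, of type $I_2$.
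Take $\Phi$ with $r_0=\chi(P_y)=1$. Let
\[
0\to T\to E\to\cO_X\to0,\qquad T=\cO_{C_1}(-2),
\]
be the non-split extension. By \eqref{eq:rank}, $\rk\Phi(E)=-1$.
Let $\rk G=1$ and $c_1(G)=-L$, where $\frac12<(L\cdot C_i)<1$ for $i=1,2$.
Then $\sigma=+$ and $-\frac12<\chi(G,T)<0$.

The sheaf $E$ is $(f,G,H)$-semistable, with no ties except $0$ and $E$.
Indeed, $\chi(G,\cdot)$ is negative on the non-zero subsheaves of $T$.
It remains to show that $\chi(G,Q)>0$ for each non-zero fiber sheaf $Q$ which is a quotient of $E$.
Such a $Q$ is an extension of some $\cO_Z$ by the image $T_1$ of $T$, and $T_1$ is isomorphic to $T$ or has finite length.
If $Z$ is empty, then $Q=T_1$ has finite length, since the extension does not split.
If $Z$ is not empty, let $D$ be its divisorial part.
Then $\chi(\cO_D)=-(D^2)/2\ge0$, so $\chi(G,\cO_Z)>\frac12$, while $\chi(G,T_1)>-\frac12$.
In both cases $\chi(G,Q)>0$.

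It follows that $E_n=E(-nC_1)$ is $(f,G(-nC_1),H)$-semistable.
It contains $\cO_{C_1}(2n-2)$ and maps onto $\cO_{C_2}(-2n)$.
Fix $y$ with $P_y$ supported on $C_1+C_2$.
For $n\gg0$, both $\Hom(P_y,E_n)$ and $\Hom(E_n,P_y)$ are therefore non-zero.
By \eqref{eq:three}, no shift of $\Phi(E_n)$ is a two-term complex of vector bundles.
So no shift of it is semistable for any triple, although $\rk\Phi(E_n)=-1$ and $G(-nC_1)$ varies in an open set.

\end{document}
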